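\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Pn}{\mathsf{P}_n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hPsi}{\widehat\Psi}
\newcommand{\hR}{\widehat R}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Optimal model selection for doubly robust functionals\\ of ill-posed inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
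Analyses based on instruments, proxies, or shadow variables require two nuisance functions that solve an integral equation and its adjoint. For fixed estimates of these functions, the bias of the doubly robust estimator is bounded by the product of their errors. In practice the estimates are chosen from a library, and validation data reveal only projected errors. It has not been known whether a data-driven choice can preserve the product bound. We answer this question for arbitrary finite libraries of bounded candidates, without completeness, source conditions, or bounds on ill-posedness. We construct a selector with no tuning parameters whose error is of order $ab+a\delta^\star+b\delta+\sqrt{\log M/n}$. Here $a$ and $b$ are the $L^2$ errors of the best of $M$ candidates, and $\delta$ and $\delta^\star$ are the errors of ordinary first-stage regressions. We prove that no estimator can improve any of these terms, and give conditions for asymptotic normality after selection. We also determine the minimax rate when the projected errors of the best candidates are known, and the exact order of the loss from not knowing them. The usual rule, which minimizes projected error, can have first-order bias even with unlimited validation data. Without first-stage information, every estimator has first-order error in the worst case.
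\end{abstract}

\section{Introduction}

Many methods for unmeasured confounding and nonignorable missingness express the target parameter as a linear functional of the solution to a conditional moment equation. Examples include nonparametric instrumental variables \citep{newey2003,severini2012}, proximal causal inference \citep{cui2024proximal}, and shadow-variable models \citep{li2023}. Doubly robust estimators combine an estimate of this solution, which we call the bridge, with an estimate of the solution to an adjoint equation \citep{ghassami2022,kallus2021}. Their bias is a product of two errors, which is what permits root-$n$ inference with slowly converging nuisance estimators. Many learners are available for each equation, and each has regularization parameters, so the analyst has to choose among them.

When the nuisance functions are regressions, this choice is well understood. Cross-validation finds a candidate whose $L^2$ error is nearly the smallest in the library \citep{vaart2006,laan2007}, and the optimal cost of selection is known \citep{nemirovski2000,tsybakov2003}. Selecting each nuisance function separately therefore preserves the product of the best errors. For integral equations this argument fails. Validation data measure how badly a candidate violates the equation, and a candidate may nearly satisfy an ill-posed equation while lying far from every solution.

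\citet{li2024} and \citet{ghassami2025} analyze selection based on estimates of this projected error. The latter note that the effect of tuning in ill-posed regression is not well understood, and their upper bounds point to a possible loss in rate. \citet{tan2026} avoid such a loss with a discrepancy principle for Tikhonov estimators, under source and realizability conditions and with prescribed bounds on the statistical error. \citet{kallus2021} obtain bounds for minimax estimators under realizability or closedness of the function classes. To our knowledge, these results leave two questions open. Can any procedure compete with the best pair in an arbitrary library? If there is a loss, how large must it be?

The procedure closest to ours is that of \citet{cui2024selective}. They select the pair of learners whose doubly robust estimate changes least when either learner is replaced. Their theory concerns nuisance functions of a common covariate vector, and their product rate is derived under pointwise upper and lower bounds on the error of every candidate. For off-policy evaluation, where the equations are Bellman equations, \citet{laan2026} recently obtained a doubly robust oracle bound using tournaments. Our lower bounds are formulated in the structure-agnostic framework of \citet{balakrishnan2023} and \citet{jin2024}, in which the analyst is given one estimate of each nuisance function. We replace that estimate by a library.

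This paper answers both questions for the functional. First, we construct a selector that attains the product of the best $L^2$ errors. The additional cost is $\sqrt{\log M/n}$, together with products of these errors and the errors of ordinary regressions. No assumption on the degree of ill-posedness is needed, and solutions need not be unique. Second, we prove matching lower bounds over all estimators. They show that the auxiliary regressions cannot be dispensed with, even for well-conditioned operators. Third, we find the minimax rate when the projected errors of the best candidates are known. Fourth, we prove that this better rate cannot in general be attained when they are unknown, and that our selector loses as little as possible.

Our construction has three steps. We score each candidate by testing its residual against fitted first-stage regressions. We then record how much the doubly robust estimate moves when one candidate is exchanged for another. Finally, we compare each movement with an allowance proportional to the score of the new candidate, and penalize the product of the two proportionality constants. The use of pairwise test functions follows \citet{devroye2001}, and the comparison of differences with allowances is in the spirit of \citet{goldenshluger2011}. The product penalty is what preserves double robustness. All proofs are in the appendix.

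\section{Observed data and statistical model}\label{sec:model}

Let $O=(X,Z,G,U,Y)$ have law $P$. The variables $X$ and $Z$ take values in arbitrary measurable spaces and may share components, and $G$, $U$, and $Y$ are real. We observe $n$ independent copies of $O$ and write $\Pn$ for their empirical mean. We use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(P)$, and $\|\cdot\|_n$ for the empirical norm. The letter $C$ denotes a universal constant whose value may change between occurrences. Define
\[
Th:=\E\{Gh(X)\mid Z\},\quad T^\star q:=\E\{Gq(Z)\mid X\},\quad r:=\E(Y\mid Z),\quad \alpha:=\E(U\mid X).
\]

\begin{assumption}[Boundedness]\label{ass:bounded}
The variables $G$, $U$, and $Y$ take values in $[-1,1]$.
\end{assumption}

\begin{assumption}[Range conditions]\label{ass:range}
There are square-integrable functions $h_0(X)$ and $q_0(Z)$ such that $Th_0=r$ and $T^\star q_0=\alpha$.
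\end{assumption}

Both assumptions are maintained throughout. The operators $T$ and $T^\star$ are adjoint contractions, and the target parameter is
\[
\theta:=\E\{Uh_0(X)\}=\langle q_0,Th_0\rangle=\E\{Yq_0(Z)\}.
\]
The first expression does not involve $q_0$ and the last does not involve $h_0$. Hence $\theta$ is the same for all choices of solutions. Up to the addition of the mean of an observed variable, this is the class of functionals of \citet{ghassami2022}.

\begin{example}[Instrumental variables]
Let $G=1$, let $X$ be an endogenous regressor, and let $Z$ be an instrument. Then $h_0$ is the structural function and $\theta$ is its average with weight $U$.
\end{example}

\begin{example}[Proximal causal inference]
Let $X$ and $Z$ consist of the covariates together with the outcome proxy and the treatment proxy, respectively. Let $G$ be the treatment indicator, let $Y$ be $G$ times the outcome, and let $U=1$. Then $\theta$ is the proximal identifying functional for the mean outcome under treatment.
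\end{example}

\begin{example}[Nonignorable missingness]
Let $S$ be an outcome that is observed when $G=1$, and let $Z$ be a shadow variable. Set $X=(G,GS)$, $U=GS$, and $Y=1$. The inverse response probability solves the bridge equation, and $\theta=\E(S)$.
\end{example}

A \emph{library of size} $M\geq2$ is a tuple $\cL=(\cH,\cQ,\cW,\cV)$. The sets $\cH$ and $\cQ$ each contain at most $M$ candidates, $h(X)$ and $q(Z)$ respectively, bounded by one in absolute value. The sets $\cW$ and $\cV$ each contain at most $M^2$ \emph{critics}, $w(Z)$ and $v(X)$ respectively, bounded by two and including the zero function. Other bounds are handled by rescaling. The library may be fitted by any method on independent training data, in which case our finite-sample statements hold conditionally on those data.

Each candidate has a strong error and a projected error:
\begin{align*}
a(h)&:=\min_{h_0:\,Th_0=r}\|h-h_0\|, & \bar a(h)&:=\|Th-r\|,\\
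b(q)&:=\min_{q_0:\,T^\star q_0=\alpha}\|q-q_0\|, & \bar b(q)&:=\|T^\star q-\alpha\|.
\end{align*}
The minima exist because the solution sets are closed and affine. We always have $\bar a\leq a$ and $\bar b\leq b$, and we assume no inequality in the other direction. The quality of the critics is measured by the first-stage errors
\begin{equation}\label{eq:delta}
\delta:=\max_{h,h'\in\cH}\min_{w\in\cW}\|T(h-h')-w\|,\qquad
\delta^\star:=\max_{q,q'\in\cQ}\min_{v\in\cV}\|T^\star(q-q')-v\|.
\end{equation}
These are errors of ordinary regressions with observed responses. No operator has to be inverted to make them small; see \S\ref{sec:critics}.

For a pair $(h,q)$, define
\[
\psi_{h,q}(O):=Uh(X)+Yq(Z)-Gh(X)q(Z),\qquad \Psi(h,q):=\E\psi_{h,q},\qquad \hPsi(h,q):=\Pn\psi_{h,q}.
\]
Substituting $r=Th_0$ and $\alpha=T^\star q_0$ gives the known identity
\[
\Psi(h,q)-\theta=-\langle q-q_0,T(h-h_0)\rangle,
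\]
which holds for every choice of solutions \citep[see][and, for a longitudinal version, \citealp{diaz2026}]{ghassami2022,bennett2023}. Consequently,
\begin{equation}\label{eq:bias}
|\Psi(h,q)-\theta|\leq\min\{a(h)\bar b(q),\ \bar a(h)b(q)\}\leq a(h)b(q).
\end{equation}
An oracle who knows the best pair attains these bounds. The next example shows that minimizing projected error does not, even if that error is known exactly.

\begin{example}[Failure of validation by projected error]\label{ex:failure}
Let $X$ and $Z$ be infinite sequences of signs with joint density $1+\sum_{i\geq1}2^{-i}x_iz_i$ relative to independent fair signs. Let $G=1$, and let $U$ and $Y$ be fair signs independent of $(X,Z)$. Then $\theta=0$, $Tx_i=2^{-i}z_i$, and $T^\star z_i=2^{-i}x_i$. Fix $i\geq3$, put $e=2^{2-i}$, and take
\[
\cH=\{ex_1,\,x_i\},\qquad \cQ=\{ez_1,\,z_i\}.
\]
The first candidates have strong error $e$ and projected error $e/2$. The second have projected error $e/4$ and are therefore selected. The absolute bias is then $e/4$, whereas that of the first pair is $e^2/2$. Minimizing projected error over convex combinations puts weight $4/5$ on the second candidates and gives absolute bias at least $4e/25$. If $e$ is of order $n^{-1/3}$, the oracle is root-$n$ consistent and both rules have error of order $n^{-1/3}$.
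\end{example}

\section{Selection under unknown error levels}\label{sec:unknown}

The data in Example~\ref{ex:failure} do contain evidence against the selected pair. For any candidates,
\begin{equation}\label{eq:exchange}
\Psi(h,q')-\Psi(h,q)=\langle q'-q,\,r-Th\rangle=\langle T^\star(q'-q),\,h_0-h\rangle .
\end{equation}
If $q$ and $q'$ both nearly solve the adjoint equation, then $T^\star(q'-q)$ is small. Even a small movement of the estimate then shows that $h$ has a large strong error. In the example, exchanging the two adjoint candidates at $h=x_i$ moves $\Psi$ by $e/4$, although both have projected error of order $e$. It follows that $a(x_i)$ is of order one. We now turn this observation into a selection criterion.

\subsection{Estimator}

With the convention $0/0=0$, define the scores
\[
\ell(h):=\max_{w\in\cW}\frac{|\Pn[w(Z)\{Y-Gh(X)\}]|}{\|w\|_n},\qquad
\ell^\star(q):=\max_{v\in\cV}\frac{|\Pn[v(X)\{U-Gq(Z)\}]|}{\|v\|_n}.
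\]
These are maximum-moment estimates of the projected errors, similar to the criteria of \citet{dikkala2020}. For $s,t\geq0$, define the excess movements
\begin{align*}
D(h,q;s)&:=\max_{q'\in\cQ}\big\{|\hPsi(h,q')-\hPsi(h,q)|-s\,\ell^\star(q')\big\}_+,\\
D^\star(h,q;t)&:=\max_{h'\in\cH}\big\{|\hPsi(h',q)-\hPsi(h,q)|-t\,\ell(h')\big\}_+ .
\end{align*}
The numbers $s$ and $t$ may be read as proposed strong errors for $h$ and $q$. The functions $D$ and $D^\star$ measure the movement that such errors would leave unexplained. Our criterion is
\begin{equation}\label{eq:criterion}
\hR(h,q):=\min_{s\geq\ell(h),\ t\geq\ell^\star(q)}\big\{st+D(h,q;s)+D^\star(h,q;t)\big\}.
\end{equation}
The minimum is attained, since $D$ and $D^\star$ are continuous and are constant for large $s$ and $t$. Let $(\widehat h,\widehat q)$ minimize $\hR$ over $\cH\times\cQ$, with ties broken in a fixed order, and set
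\[
\widehat\theta:=\hPsi(\widehat h,\widehat q).
\]
If the only critics are zero, both scores vanish and $\hR$ is a version of the pseudo-risk of \citet{cui2024selective}. The main property of \eqref{eq:criterion} is deterministic.

\begin{proposition}[Comparison inequality]\label{prop:comparison}
For every sample and all pairs $(h,q),(h',q')\in\cH\times\cQ$,
\[
|\hPsi(h,q)-\hPsi(h',q')|\leq \hR(h,q)+\hR(h',q').
\]
In particular, $|\widehat\theta-\hPsi(h,q)|\leq2\hR(h,q)$ for every pair $(h,q)$.
\end{proposition}

It is therefore enough to show that the criterion is small at the best pair. We never need the selected functions themselves to be close to solutions.

\subsection{Oracle inequality and inference}

\begin{theorem}[Oracle inequality]\label{thm:oracle}
For every library of size $M$ and every $x>0$, the following holds with probability at least $1-e^{-x}$. For all $(h,q)\in\cH\times\cQ$ with $a(h)\leq2$ and $b(q)\leq2$,
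\begin{equation}\label{eq:oracle}
|\widehat\theta-\theta|\leq 7a(h)b(q)+2a(h)\delta^\star+2b(q)\delta+C\sqrt{\frac{\log M+x}{n}},
\end{equation}
and
\begin{equation}\label{eq:oracle-refined}
|\widehat\theta-\theta|\leq 16\,\Gamma(h,q)+C\sqrt{\frac{\log M+x}{n}},
\end{equation}
where, with the arguments $h$ and $q$ omitted,
\[
\Gamma:=\min(ab,\bar a,\bar b)+\min(a\delta^\star,\bar a)+\min(b\delta,\bar b).
\]
Both bounds also hold for $\E|\widehat\theta-\theta|$, with $x$ replaced by zero.
\end{theorem}

The restriction $a,b\leq2$ is automatic if the equations have solutions bounded by one. For fixed $M$, the estimator is root-$n$ consistent whenever the best candidates and the first-stage regressions converge at rate $n^{-1/4}$. Slower regressions suffice if the candidates converge faster. The remaining candidates may be inconsistent. The refined bound \eqref{eq:oracle-refined} shows that poor critics do limited harm, since $\Gamma\leq2(\bar a+\bar b)$ whatever the values of $\delta$ and $\delta^\star$.

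The last term in \eqref{eq:oracle} includes a selection effect of the same order as the standard error. For asymptotic normality we need this effect to vanish. We now keep $P$ and $M$ fixed, and let the library depend on $n$ and on independent training data.

\begin{assumption}[Qualitative stability]\label{ass:stability}
There are solutions $h_0$ and $q_0$, and fixed sets $\cH_\infty$ and $\cQ_\infty$ containing the candidates for every $n$, such that
\[
\omega(\tau):=\sup_{h\in\cH_\infty:\ \bar a(h)\leq\tau}\|h-h_0\|\ \vee\sup_{q\in\cQ_\infty:\ \bar b(q)\leq\tau}\|q-q_0\|\longrightarrow0\qquad\text{as }\tau\to0.
\]
\end{assumption}

This holds if $T$ and $T^\star$ are injective and the two sets are relatively compact in $L^2$, because a continuous injection on a compact set has a continuous inverse. No rate is required of $\omega$, so severely ill-posed problems are covered.

\begin{theorem}[Asymptotic linearity after selection]\label{thm:clt}
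Under Assumption~\ref{ass:stability}, suppose there are candidates $h_n$ and $q_n$, determined by $P$ and the training data, whose errors $a_n:=\|h_n-h_0\|$ and $b_n:=\|q_n-q_0\|$ satisfy
\[
a_n+b_n+\delta+\delta^\star=o_p(1),\qquad a_nb_n+a_n\delta^\star+b_n\delta=o_p(n^{-1/2}).
\]
Then
\[
\widehat\theta-\theta=\Pn(\psi_{h_0,q_0}-\theta)+o_p(n^{-1/2}).
\]
Moreover, if $\widetilde h$ minimizes $\ell$ and $\widetilde q$ minimizes $\ell^\star$, the sample variance of $\psi_{\widetilde h,\widetilde q}$ converges in probability to the variance of $\psi_{h_0,q_0}$.
\end{theorem}

Thus the selected estimator has the same influence function as the oracle, and Wald intervals are valid when its variance is positive. The same observations are used for selection and for estimation.

\section{Selection under known error levels}\label{sec:known}

We next ask whether Theorem~\ref{thm:oracle} can be improved. We first tell the analyst how accurate the best candidates are, without saying which candidates they are. We then determine how much this information is worth.

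\subsection{Minimax rates}

Let $\cE=(A,\bar A,B,\bar B,\Delta,\Delta^\star)\in[0,1]^6$ be error levels with $\bar A\leq A$ and $\bar B\leq B$. Let $\mathcal P(\cL,\cE)$ be the set of laws satisfying Assumptions~\ref{ass:bounded} and \ref{ass:range} for which $\delta\leq\Delta$, $\delta^\star\leq\Delta^\star$, and some pair $(h,q)\in\cH\times\cQ$ has
\[
a(h)\leq A,\qquad \bar a(h)\leq\bar A,\qquad b(q)\leq B,\qquad \bar b(q)\leq\bar B.
\]
As in the theory of aggregation \citep{tsybakov2003}, we consider the least favorable library and define
\[
\mathcal R_n(M,\cE):=\sup_{\cL}\ \inf_{\widetilde\theta}\ \sup_{P\in\mathcal P(\cL,\cE)}\E_P|\widetilde\theta-\theta(P)|.
\]
The first supremum is over sample spaces and libraries of size $M$. The infimum is over all estimators. They may depend on $\cL$ and $\cE$, and they need not select a pair.

\begin{theorem}[Minimax rate of model selection]\label{thm:minimax}
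For all $n\geq1$, all $2\leq M\leq e^n$, and all error levels $\cE$,
\begin{equation}\label{eq:minimax}
\mathcal R_n(M,\cE)\asymp\min\{A(\bar B+\Delta^\star),\bar A\}+\min\{B(\bar A+\Delta),\bar B\}+\sqrt{\frac{\log M}{n}},
\end{equation}
where $\asymp$ denotes equality up to universal constant factors. The lower bound holds in the instrumental variable model $G=1$. The upper bound is attained by a selector that uses only $\bar A$ and $\bar B$ among the six levels.
\end{theorem}

To define this selector, replace the scores by $\ell_\circ:=(\ell-\bar A)_+$ and $\ell_\circ^\star:=(\ell^\star-\bar B)_+$, and let $D_\circ$ and $D_\circ^\star$ be the corresponding excess movements. Report $\hPsi$ at a minimizer of
\begin{equation}\label{eq:criterion-known}
\hR_\circ(h,q):=\ell_\circ(h)+\ell_\circ^\star(q)+D_\circ(h,q;1)+D_\circ^\star(h,q;1).
\end{equation}

Theorem~\ref{thm:minimax} has three consequences. First, if only strong errors are constrained, so that $\bar A=A$ and $\bar B=B$, the rate is
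\[
AB+A\Delta^\star+B\Delta+\sqrt{\log M/n}.
\]
Every term in \eqref{eq:oracle} is therefore necessary, and $\widehat\theta$ is minimax rate optimal over all these models at once. The proof shows that the last term is present even when the operator is known and the library contains exact solutions of both equations.

Second, without first-stage information we have $\Delta=\Delta^\star=1$, and the rate is $\bar A+\bar B+\sqrt{\log M/n}$. The product structure is lost. The proof gives an example with one bridge candidate and two adjoint candidates, one of them exact, in which every estimator has error of order $A$ while the oracle is unbiased. In that example $\|T^{-1}\|=27$, so a bound on ill-posedness cannot replace the first-stage regressions.

Third, even with exact first stages, both mixed products $A\bar B$ and $\bar AB$ enter \eqref{eq:minimax}, whereas the oracle bound \eqref{eq:bias} involves only the smaller one. That minimum is what allows inference when just one of the two equations is sufficiently well posed \citep{bennett2023}. This property does not survive selection from an arbitrary library. For instance, if $A=1$, $\bar A=n^{-1/3}$, and $B=\bar B=n^{-1/4}$, the oracle is root-$n$ consistent, but the minimax rate with $M=2$ and $\Delta=\Delta^\star=0$ is $n^{-1/3}$.

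\subsection{The cost of adaptation}

The terms in \eqref{eq:oracle-refined} involving $\delta$, $\delta^\star$, and $\log M$ match those in \eqref{eq:minimax}. The remaining term, $\min(ab,\bar a,\bar b)$, can be much larger than the minimax rate. The following theorem shows that every estimator with a product oracle inequality must pay it.

\begin{theorem}[Lower bound for adaptation]\label{thm:adaptation}
Let $C_0\geq1$, let $\cE$ be any error levels, and put $m:=\min(AB,\bar A,\bar B)$. If $m\geq CC_0^2n^{-1/2}$, there is a library $\cL$ of size two with the following property. Suppose an estimator $\widetilde\theta$ satisfies
\begin{equation}\label{eq:premise}
\E_P|\widetilde\theta-\theta(P)|\leq C_0\{a(h)b(q)+n^{-1/2}\}
\end{equation}
for every law with $\delta=\delta^\star=0$ and every pair in $\cH\times\cQ$ with $a(h),b(q)\leq1$. Then
\[
\sup_{P\in\mathcal P(\cL,\cE)}\E_P|\widetilde\theta-\theta(P)|\geq\frac{m}{CC_0}.
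\]
\end{theorem}

Together, Theorems~\ref{thm:minimax} and \ref{thm:adaptation} show that \eqref{eq:oracle-refined} has the best possible order, at all error levels, among procedures that satisfy \eqref{eq:oracle}. As an illustration, take $M=2$, exact first stages, $A=B=n^{-1/5}$, and $\bar A=\bar B=n^{-2/5}$. Root-$n$ estimation is possible if $\bar A$ and $\bar B$ are known. A procedure that satisfies \eqref{eq:premise} cannot improve on $n^{-2/5}$, and $\widehat\theta$ attains that rate. For arbitrary libraries, a loss in rate from tuning is therefore real. Knowledge of the projected error level, which discrepancy principles take as an input, can be necessary to avoid it.

\section{Nuisance-function estimation}

\subsection{First-stage regressions}\label{sec:critics}

For each $h\in\cH$, use training data to regress $Gh(X)$ on $Z$, truncate the fit to $[-1,1]$, and call it $g_h$. The set $\cW=\{g_h-g_{h'}:h,h'\in\cH\}$ gives
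\[
\delta\leq2\max_{h\in\cH}\|g_h-Th\|.
\]
The set $\cV$ is obtained in the same way by regressing $Gq(Z)$ on $X$. These regressions can be tuned by ordinary cross-validation. Alternatively, the fits from several methods can all be included, with $M$ increased accordingly, because \eqref{eq:delta} uses the best critic for each difference. The functions $r$ and $\alpha$ need not be estimated.

\subsection{Convex combinations}

The criterion also gives a guarantee for stacking. Suppose $M\leq e^n$, and put $\nu:=(\log M/n)^{1/4}$ and $k:=\lceil\nu^{-2}\rceil$. Replace each of the four sets in the library by the set of averages of $k$ of its elements, with repetition allowed. Let $\widehat\theta_{\mathrm{cvx}}$ be the estimator of \S\ref{sec:unknown} for the enlarged library.

\begin{corollary}[Oracle inequality for stacking]\label{cor:convex}
For all $h$ in the convex hull of $\cH$ and all $q$ in the convex hull of $\cQ$,
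\[
\E|\widehat\theta_{\mathrm{cvx}}-\theta|\leq C\big[\{a(h)+\nu\}\{b(q)+\nu\}+\{a(h)+\nu\}\delta^\star+\{b(q)+\nu\}\delta\big],
\]
where $\delta$ and $\delta^\star$ are the first-stage errors of the original library.
\end{corollary}

The quantity $\nu$ is the usual $L^2$ cost of convex aggregation over a large library in regression \citep{nemirovski2000,tsybakov2003}. The corollary is a statistical guarantee only, since the enlarged library may be too large to enumerate.

\subsection{Cross-fitting and implementation}

The functions $D$ and $D^\star$ are piecewise linear in $s$ and $t$, each with at most $M$ breakpoints. Between breakpoints, the objective in \eqref{eq:criterion} is affine in each argument. It therefore suffices to evaluate it on the grid formed by the feasible breakpoints and the lower limits $\ell(h)$ and $\ell^\star(q)$. Given the fitted values, $\widehat\theta$ is computed in time polynomial in $M$ and linear in $n$.

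To use all observations, split them into a fixed number of folds \citep{chernozhukov2018}. For each fold:
\begin{enumerate}
\item fit the candidates and the first-stage regressions on the other folds;
\item compute the scores and the table of estimates $\hPsi(h,q)$ on the held-out fold;
\item report the entry of the table that minimizes \eqref{eq:criterion}.
\end{enumerate}
Average the results with weights proportional to fold size. If the conditions of Theorem~\ref{thm:clt} hold in each fold with the same $(h_0,q_0)$, adding the expansions shows that the average is asymptotically linear in the full sample.

\section{Conclusion}

We have determined the cost of choosing bridge and adjoint estimators from an arbitrary finite library. The product of the best strong errors can be attained without assumptions on ill-posedness, provided first-stage regressions are available and their errors are accounted for. Selection by projected error alone does not attain it. The sharper oracle bounds that mix strong and projected errors are only partly attainable, and even that requires knowledge of the projected error levels.

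Our lower bounds concern the least favorable library. They do not exclude better results for candidates with known structure, such as a single regularization path. We have also restricted attention to bounded variables and linear equations. Extensions to heavy-tailed outcomes and nonlinear moment restrictions, and a numerical study of the selector, remain to be carried out.

\appendix

\section{Proofs for selection under unknown error levels}

\subsection{Auxiliary results}

The model is symmetric under the exchange of $(X,U,\cH,\cV)$ and $(Z,Y,\cQ,\cW)$. This exchange swaps $T$ with $T^\star$ and leaves $\theta$ unchanged, so each statement about one equation has a counterpart for the other.

Let $\eps_1$ be the smallest nonnegative number such that, for all $h,h'\in\cH$ and $q,q'\in\cQ$,
\begin{align}
\ell(h)&\leq\bar a(h)+\eps_1, & \|T(h'-h)\|&\leq\ell(h')+\ell(h)+\delta+\eps_1,\label{eq:scores-h}\\
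\ell^\star(q)&\leq\bar b(q)+\eps_1, & \|T^\star(q'-q)\|&\leq\ell^\star(q')+\ell^\star(q)+\delta^\star+\eps_1.\label{eq:scores-q}
\end{align}
All four left-hand sides are at most two, so $\eps_1\leq2$. Let $\eps_2:=\max_{\cH\times\cQ}|\hPsi-\Psi|$.

\begin{lemma}[Sampling errors]\label{lem:noise}
For every $x>0$, with probability at least $1-e^{-x}$,
\[
\eps_1+\eps_2\leq C\sqrt{(\log M+x)/n}.
\]
Consequently, $\E(\eps_1+\eps_2)^2\leq C\log M/n$.
\end{lemma}

\begin{proof}
Fix $y>0$, and put $\rho:=\sqrt{y/n}$ and $\phi_h:=r-Th$. Each of the following inequalities fails with probability at most $2e^{-y}$.

First, for a fixed pair, $|\psi_{h,q}|\leq3$, so Hoeffding's inequality gives $|\hPsi(h,q)-\Psi(h,q)|\leq5\rho$.

Second, fix $h$ and $w$ and condition on $Z_1,\ldots,Z_n$. The variables $w(Z_i)\{Y_i-G_ih(X_i)-\phi_h(Z_i)\}$ are independent and centered, and they lie in intervals of length $4|w(Z_i)|$. Hoeffding's inequality gives
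\begin{equation}\label{eq:hoeffding}
|\Pn\{w(Y-Gh-\phi_h)\}|\leq3\rho\|w\|_n.
\end{equation}

Third, fix a function $g$ with $|g|\leq4$. Then $0\leq g^2\leq16$ and $\operatorname{var}(g^2)\leq16\|g\|^2$. Bernstein's inequality gives $|\|g\|_n^2-\|g\|^2|\leq6\rho\|g\|+16\rho^2$, which implies
\begin{equation}\label{eq:norms}
\big|\|g\|_n-\|g\|\big|\leq10\rho .
\end{equation}
Indeed, \eqref{eq:norms} is trivial if $\|g\|_n+\|g\|\leq4\rho$, and otherwise it follows on dividing by $\|g\|_n+\|g\|$.

For each $h,h'$, choose $w_{h,h'}\in\cW$ with $\|T(h'-h)-w_{h,h'}\|\leq\delta$. Apply the first bound to all pairs, \eqref{eq:hoeffding} to all $h$ and $w$, and \eqref{eq:norms} to all functions of the form $\phi_h$, $T(h'-h)$, and $T(h'-h)-w_{h,h'}$. Including the adjoint counterparts, there are at most $CM^3$ inequalities. Suppose that all of them hold. By Cauchy--Schwarz,
\[
\ell(h)\leq\|\phi_h\|_n+3\rho\leq\bar a(h)+13\rho .
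\]
Next let $g=T(h'-h)=\phi_h-\phi_{h'}$ and $w=w_{h,h'}$. Decompose $g$ into its empirical projection on the span of $w$ and a residual. The residual has empirical norm at most $\|g-w\|_n$, so
\[
\|g\|\leq\|g\|_n+10\rho\leq\frac{|\Pn(wg)|}{\|w\|_n}+\|g-w\|_n+10\rho\leq\ell(h)+\ell(h')+\delta+26\rho .
\]
This remains valid if $\|w\|_n=0$. Thus $\eps_1\leq26\rho$ and $\eps_2\leq5\rho$. A union bound with $y=x+\log(2CM^3)$ proves the first claim, and integration of the tail proves the second.
\end{proof}

\begin{lemma}[Excess movement]\label{lem:movement}
Fix $(h,q)\in\cH\times\cQ$ with errors $a,\bar a,b,\bar b$. For every $q'\in\cQ$,
\begin{equation}\label{eq:movement}
|\hPsi(h,q')-\hPsi(h,q)|\leq\min\big[a\{\ell^\star(q')+\bar b+\delta^\star+2\eps_1\},\ 2\bar a\big]+2\eps_2 .
\end{equation}
Consequently,
\begin{align*}
D(h,q;s)&\leq a(\bar b+\delta^\star+2\eps_1)+2\eps_2\quad\text{if }s\geq a, & D(h,q;s)&\leq2\bar a+2\eps_2\quad\text{if }s\geq0,\\
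D^\star(h,q;t)&\leq b(\bar a+\delta+2\eps_1)+2\eps_2\quad\text{if }t\geq b, & D^\star(h,q;t)&\leq2\bar b+2\eps_2\quad\text{if }t\geq0.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:exchange} and $\|q'-q\|\leq2$, the population difference is at most $\min\{a\|T^\star(q'-q)\|,2\bar a\}$ in absolute value. By \eqref{eq:scores-q},
\begin{equation}\label{eq:adjoint-distance}
\|T^\star(q'-q)\|\leq\ell^\star(q')+\bar b+\delta^\star+2\eps_1 .
\end{equation}
Replacing $\Psi$ by $\hPsi$ adds at most $2\eps_2$. This proves \eqref{eq:movement} and the bounds on $D$. The bounds on $D^\star$ follow by symmetry.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison}}

\begin{proof}
Let $(s,t)$ and $(s',t')$ attain the minimum in \eqref{eq:criterion} for the two pairs, and write $d:=|\hPsi(h,q)-\hPsi(h',q')|$. Passing through the pair $(h,q')$ gives
\begin{align*}
d&\leq|\hPsi(h,q')-\hPsi(h,q)|+|\hPsi(h,q')-\hPsi(h',q')|\\
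&\leq s\,\ell^\star(q')+D(h,q;s)+t'\ell(h)+D^\star(h',q';t')\\
&\leq2st'+D(h,q;s)+D^\star(h',q';t'),
\end{align*}
because $\ell^\star(q')\leq t'$ and $\ell(h)\leq s$. Passing through $(h',q)$ gives
\[
d\leq2s't+D(h',q';s')+D^\star(h,q;t).
\]
The excess movements are nonnegative, and
\[
\min(2st',2s't)\leq2\sqrt{st\,s't'}\leq st+s't'.
\]
Using the route with the smaller product yields $d\leq\hR(h,q)+\hR(h',q')$. The last claim follows from $\hR(\widehat h,\widehat q)\leq\hR(h,q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

\begin{proof}
Fix a pair with errors $a,\bar a,b,\bar b$. Proposition~\ref{prop:comparison} and \eqref{eq:bias} give
\begin{equation}\label{eq:basic}
|\widehat\theta-\theta|\leq2\hR(h,q)+\min(a\bar b,\bar ab)+\eps_2 .
\end{equation}
The values $s=a+\eps_1$ and $t=b+\eps_1$ are feasible in \eqref{eq:criterion}. By Lemma~\ref{lem:movement},
\[
\hR(h,q)\leq3ab+a\delta^\star+b\delta+3(a+b)\eps_1+\eps_1^2+4\eps_2 .
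\]
Hence, for every sample and every pair,
\begin{equation}\label{eq:deterministic}
|\widehat\theta-\theta|\leq7ab+2a\delta^\star+2b\delta+6(a+b)\eps_1+2\eps_1^2+9\eps_2 .
\end{equation}
If $a,b\leq2$, the last three terms are at most $C(\eps_1+\eps_2)$, since $\eps_1\leq2$. Lemma~\ref{lem:noise} now proves \eqref{eq:oracle}.

For \eqref{eq:oracle-refined}, the values $s=\bar a+\eps_1$ and $t=\bar b+\eps_1$ are also feasible. Using Lemma~\ref{lem:movement} and $a,b\leq2$, the four combinations give the following bounds on $\hR(h,q)$, each up to an added term $C(\eps_1+\eps_2)$:
\[
\begin{array}{c|cc}
 & t=b+\eps_1 & t=\bar b+\eps_1\\ \hline
s=a+\eps_1 & 3ab+a\delta^\star+b\delta & 6\bar b+a\delta^\star\\
s=\bar a+\eps_1 & 6\bar a+b\delta & 4\bar a+2\bar b
\end{array}
\]
Each of the three minima defining $\Gamma$ is at most $\Gamma$. We distinguish four cases.
\begin{itemize}
\item If $\bar a>\Gamma$ and $\bar b>\Gamma$, then $\Gamma=ab+a\delta^\star+b\delta$, and the upper left entry is at most $3\Gamma$.
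\item If $\bar a\leq\Gamma<\bar b$, then $b\delta\leq\Gamma$, and the lower left entry is at most $7\Gamma$.
\item If $\bar b\leq\Gamma<\bar a$, then $a\delta^\star\leq\Gamma$, and the upper right entry is at most $7\Gamma$.
\item If $\bar a\leq\Gamma$ and $\bar b\leq\Gamma$, the lower right entry is at most $6\Gamma$.
\end{itemize}
Thus $\hR(h,q)\leq7\Gamma+C(\eps_1+\eps_2)$. Also $\min(a\bar b,\bar ab)\leq2\min(ab,\bar a,\bar b)\leq2\Gamma$. Substitution into \eqref{eq:basic} gives $|\widehat\theta-\theta|\leq16\Gamma+C(\eps_1+\eps_2)$. Lemma~\ref{lem:noise} proves \eqref{eq:oracle-refined} and both bounds in expectation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

\begin{proof}
\textbf{Part I: the criterion at the best pair.}
Let $e_n$ be the maximum of $\eps_1$ and of the ratios
\[
\frac{|(\Pn-P)\{(q'-q_n)(Y-Gh_n)\}|}{\|q'-q_n\|},\qquad
\frac{|(\Pn-P)\{(h'-h_n)(U-Gq_n)\}|}{\|h'-h_n\|},
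\]
over $q'\in\cQ$ and $h'\in\cH$. Given the training data, each ratio has second moment at most $4/n$. Since $M$ is fixed, Lemma~\ref{lem:noise} gives $e_n=O_p(n^{-1/2})$.

Put $\zeta_n:=2b_n+\delta^\star+2e_n=o_p(1)$. By \eqref{eq:adjoint-distance} and $\bar b(q_n)\leq b_n$, both $\|T^\star(q'-q_n)\|$ and $\bar b(q')$ are at most $\ell^\star(q')+\zeta_n$. Fix $\tau\in(0,1)$. Considering the cases $\bar b(q')\leq\tau$ and $\bar b(q')>\tau$ separately shows that
\[
\|q'-q_n\|\leq\omega(\tau)+b_n+2\bar b(q')/\tau .
\]
Set $s:=a_n+2e_n/\tau$ and $t:=b_n+2e_n/\tau$. These values are feasible for $(h_n,q_n)$. By \eqref{eq:exchange},
\begin{align*}
|\hPsi(h_n,q')-\hPsi(h_n,q_n)|&\leq a_n\|T^\star(q'-q_n)\|+e_n\|q'-q_n\|\\
&\leq s\{\ell^\star(q')+\zeta_n\}+e_n\{\omega(\tau)+b_n\}.
\end{align*}
The rate conditions imply that $s\zeta_n$, $e_nb_n$, and $st$ are $o_p(n^{-1/2})$. Therefore $D(h_n,q_n;s)\leq e_n\omega(\tau)+o_p(n^{-1/2})$, and the same bound holds for $D^\star(h_n,q_n;t)$. It follows that
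\[
\sqrt n\,\hR(h_n,q_n)\leq2\sqrt n\,e_n\,\omega(\tau)+o_p(1).
\]
The sequence $\sqrt n\,e_n$ is tight and does not depend on $\tau$. Since $\omega(\tau)$ can be made arbitrarily small, $\hR(h_n,q_n)=o_p(n^{-1/2})$.

\medskip\noindent\textbf{Part II: the expansion.}
By Proposition~\ref{prop:comparison} and \eqref{eq:bias},
\[
\widehat\theta-\theta=(\Pn-P)\psi_{h_n,q_n}+o_p(n^{-1/2}).
\]
The solutions $h_0$ and $q_0$ are $L^2$ limits of functions bounded by one, so they are bounded by one almost surely. Hence $\|\psi_{h_n,q_n}-\psi_{h_0,q_0}\|\leq2a_n+2b_n=o_p(1)$. Chebyshev's inequality, applied conditionally on the training data, allows us to replace $\psi_{h_n,q_n}$ by $\psi_{h_0,q_0}$, whose mean is $\theta$.

\medskip\noindent\textbf{Part III: the variance.}
We have $\bar b(\widetilde q)\leq\ell^\star(\widetilde q)+\zeta_n\leq\ell^\star(q_n)+\zeta_n=o_p(1)$. Assumption~\ref{ass:stability} gives $\|\widetilde q-q_0\|=o_p(1)$, and by symmetry $\|\widetilde h-h_0\|=o_p(1)$. Thus $\|\psi_{\widetilde h,\widetilde q}-\psi_{h_0,q_0}\|=o_p(1)$. The first two sample moments of $\psi_{h,q}$ are within $O_p(n^{-1/2})$ of their expectations, uniformly over the at most $M^2$ pairs. The claim follows.
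\end{proof}

\subsection{Proof of Corollary~\ref{cor:convex}}

\begin{proof}
The enlarged library has size $M^k$. A difference of two averaged candidates is an average of $k$ differences of original candidates. Averaging the corresponding critics shows that the first-stage errors do not increase. The function $\hPsi-\Psi$ is affine in each argument, so $\eps_2$ is the same for the two libraries. Lemma~\ref{lem:noise}, applied to the original library for $\eps_2$ and to the enlarged one for $\eps_1$, gives
\[
\E\eps_2\leq C\nu^2,\qquad \E\eps_1^2\leq Ck\log M/n\leq C\nu^2 .
\]
We now use Maurey's sampling argument. Given $h$ in the convex hull of $\cH$, draw $k$ candidates independently with probabilities equal to its convex weights. Their average has expected squared $L^2$ distance at most $1/k$ from $h$. Some candidate $h'$ in the enlarged library therefore has $a(h')\leq a(h)+\nu$. Likewise, some $q'$ has $b(q')\leq b(q)+\nu$. Taking expectations in \eqref{eq:deterministic} at $(h',q')$ proves the result.
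\end{proof}

\section{Proofs for selection under known error levels}

\subsection{Auxiliary results}

Let $\Pi_0$ and $\Pi_1$ be laws of the sample, and let $\theta_0$ and $\theta_1$ be real numbers. Integrating the triangle inequality against the measure $\min(\Pi_0,\Pi_1)$ shows that every estimator satisfies
\begin{equation}\label{eq:two-point}
\E_{\Pi_0}|\widetilde\theta-\theta_0|+\E_{\Pi_1}|\widetilde\theta-\theta_1|\geq|\theta_1-\theta_0|\{1-\operatorname{TV}(\Pi_0,\Pi_1)\}.
\end{equation}
We apply this to mixtures over random signs on a fine partition, a standard device in functional estimation \citep{birge1995,robins2009}. Here the signs also enter the operator.

Put $\kappa:=1/27$ and fix $d\leq3$. A \emph{design} consists of a $d\times d$ matrix $K$ and vectors $\eta,\gamma\in\mathbb R^d$, all of which are functions of a sign $\xi\in\{-1,1\}$. We require that $|K_{ij}|\leq\kappa$, that $|\eta_j|,|\gamma_i|\leq1$, and that the \emph{value} $\gamma^\top K\eta$ not depend on $\xi$. Two designs \emph{match} if $K$, $K\eta$, and $K^\top\gamma$ have the same averages over $\xi=\pm1$ in both.

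A design defines a family of laws as follows. Let $G=1$, $X=(x,L)$, and $Z=(z,L)$, where $x,z\in\{-1,1\}^d$ and $L\in[0,1]$. Let $U$ and $Y$ take values $u,y\in\{-1,1\}$. Divide $[0,1]$ into $N=2n^2$ intervals of equal length and assign a sign to each. For each assignment, define a density relative to the uniform law of $(x,z,u,y,L)$ by
\begin{equation}\label{eq:density}
p:=1+z^\top Kx+y\,z^\top K\eta+u\,\gamma^\top Kx,
\end{equation}
where the design is evaluated at the sign of the interval containing $L$.

\begin{lemma}[Matching designs]\label{lem:designs}
Each function \eqref{eq:density} is a probability density under which $X$ and $Z$ are marginally uniform. For bounded vector-valued functions $\lambda$ of $L$,
\begin{equation}\label{eq:operator}
T(\lambda^\top x)=z^\top K\lambda,\qquad T^\star(\lambda^\top z)=\lambda^\top Kx.
\end{equation}
The functions $h_0=\eta^\top x$ and $q_0=\gamma^\top z$ are solutions, and $\theta$ is the value of the design. If two designs match, their $n$-sample laws, mixed over independent fair signs, have total variation distance at most $1/4$.
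\end{lemma}

\begin{proof}
Each nonconstant term in \eqref{eq:density} is at most $9\kappa=1/3$ in absolute value, so $p\geq0$. Averaging $p$ over $(z,u,y)$, or over $(x,u,y)$, gives one. This proves the first claim. Under the uniform law the coordinates of $x$ and of $z$ are centered and orthonormal. This gives \eqref{eq:operator}, as well as $r=z^\top K\eta$ and $\alpha=\gamma^\top Kx$. Hence $h_0$ and $q_0$ are solutions, and $\theta=\langle q_0,r\rangle=\gamma^\top K\eta$.

Let $\bar p$ be the average of \eqref{eq:density} over the two signs. It is the same for matching designs. On the event that $L_1,\ldots,L_n$ fall in distinct intervals, the signs entering the likelihood are independent, so both mixture densities equal $\prod_i\bar p(O_i)$. The $L_i$ are independent and uniform under both mixtures. The complementary event therefore has the same probability under both, and this is at most $n(n-1)/(2N)\leq1/4$.
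\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}

\begin{proof}
\textbf{Part I: upper bound.}
For any two pairs, passing through $(h,q')$ gives
\begin{align*}
|\hPsi(h,q)-\hPsi(h',q')|&\leq\ell_\circ^\star(q')+D_\circ(h,q;1)+\ell_\circ(h)+D_\circ^\star(h',q';1)\\
&\leq\hR_\circ(h,q)+\hR_\circ(h',q').
\end{align*}
The estimator defined by \eqref{eq:criterion-known} is therefore within $2\hR_\circ(h,q)$ of $\hPsi(h,q)$ for every pair. Let $(h,q)$ satisfy the error levels. Then $\ell_\circ(h)\leq\eps_1$ and $\ell_\circ^\star(q)\leq\eps_1$. Since $\ell^\star(q')\leq\ell_\circ^\star(q')+\bar B$ and $A\leq1$, inequality \eqref{eq:movement} gives
\[
D_\circ(h,q;1)\leq\min\{A(2\bar B+\Delta^\star),2\bar A\}+2\eps_1+2\eps_2 .
\]
By symmetry, $D_\circ^\star(h,q;1)\leq\min\{B(2\bar A+\Delta),2\bar B\}+2\eps_1+2\eps_2$. Finally, \eqref{eq:bias} and $B\leq1$ give $|\hPsi(h,q)-\theta|\leq\min(A\bar B,\bar A)+\eps_2$. Taking expectations and using Lemma~\ref{lem:noise} proves the upper bound.

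\medskip
For the lower bound, note that
\[
\min\{A(\bar B+\Delta^\star),\bar A\}\leq\min(A\Delta^\star,\bar A)+\min(A\bar B,\bar A).
\]
By symmetry, it suffices to bound $\mathcal R_n(M,\cE)$ below by a constant multiple of each of these two terms and of $\sqrt{\log M/n}$. We may use a different library for each term, and we may assume that the term is positive. By \eqref{eq:two-point} and Lemma~\ref{lem:designs}, two matching designs whose laws all belong to $\mathcal P(\cL,\cE)$ give a lower bound of $3/8$ times the difference of their values.

\medskip\noindent\textbf{Part II: the first-stage term.}
Let $d=1$. For $k\in(0,\kappa]$ and $s,g\in(0,1]$, consider the two designs
\[
K=k\xi,\qquad\eta=s\xi,\qquad\gamma=0\quad\text{or}\quad\gamma=g.
\]
In both, $K\eta=ks$, while $K$ and $K\gamma$ average to zero. The designs match, and their values are $0$ and $kgs$. Take $\cH=\{0\}$, $\cQ=\{0,gz\}$, and $\cW=\cV=\{0\}$. Under both designs $\cQ$ contains an exact solution, and
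\[
a(0)\leq s,\qquad\bar a(0)=ks,\qquad\delta=0,\qquad\delta^\star=kg.
\]
The choices $g=1$, $k=\kappa\Delta^\star$, and $s=\min(A,\bar A/\Delta^\star)$ satisfy all the error levels. The values then differ by $\kappa\min(A\Delta^\star,\bar A)$.

If $\bar A=A$, we may instead take $k=\kappa$, $g=\Delta^\star$, and $s=A$, which gives the difference $\kappa A\Delta^\star$. In this case $T$ maps $f_0(L)+f_1(L)x$ to $f_0(L)+\kappa\xi f_1(L)z$, so it is invertible with $\|T^{-1}\|=27$. With $\Delta^\star=1$, this is the example described after Theorem~\ref{thm:minimax}.

\medskip\noindent\textbf{Part III: the mixed product.}
Let $d=2$, $c=\kappa\bar B$, and $s=\frac12\min(A,\bar A/\bar B)$. Consider
\[
K=\begin{pmatrix}c&0\\ \kappa&-\kappa\xi\end{pmatrix},\qquad
\eta=\begin{pmatrix}s\\ s\xi\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1\\0\end{pmatrix}\quad\text{or}\quad\gamma=\begin{pmatrix}0\\ \bar B\end{pmatrix}.
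\]
In both designs $K\eta=(cs,0)^\top$. The vector $K^\top\gamma$ is $(c,0)^\top$ in the first and $(c,-c\xi)^\top$ in the second. The designs match, and their values are $cs$ and $0$.

Take $\cH=\{0\}$, $\cQ=\{0,z_1\}$, $\cW=\{0\}$, and $\cV=\{0,\pm cx_1\}$. Since $T^\star z_1=cx_1$, we have $\delta=\delta^\star=0$. Under both designs, $a(0)\leq\sqrt2s\leq A$ and $\bar a(0)=cs\leq\bar A$. Under the first, $z_1$ is an exact adjoint solution. Under the second, $b(0)\leq\bar B\leq B$ and $\bar b(0)=\sqrt2c\leq\bar B$. All error levels are satisfied, and the values differ by $(\kappa/2)\min(A\bar B,\bar A)$.

\medskip\noindent\textbf{Part IV: the sampling term.}
Let $\sigma^2=\log M/(16n)$, so that $\sigma\leq1/4$. Define a law $P_\ast$ with $G=1$ as follows. Let $X$ be uniform on $\{-1,1\}^M$. With probability $\sigma$ set $Z=X$, and otherwise draw $Z$ uniformly and independently. Let $U$ and $Y$ be fair signs, independent of each other and of $(X,Z)$. For $1\leq j,k\leq M$, let $P_{jk}$ have density
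\[
f_{jk}:=1+\sigma yz_j+\sigma ux_k
\]
relative to $P_\ast$. Under each of these laws, $Tx_i=\sigma z_i$ and $T^\star z_i=\sigma x_i$ for all $i$. Under $P_{jk}$ we have $r=\sigma z_j$ and $\alpha=\sigma x_k$. Hence $x_j$ and $z_k$ are solutions, and $\theta=\sigma1\{j=k\}$.

Take $\cH=\{x_1,\ldots,x_M\}$ and $\cQ=\{z_1,\ldots,z_M\}$, with critics $\sigma(z_i-z_{i'})$ and $\sigma(x_i-x_{i'})$. Every $P_{jk}$ satisfies the error levels, even if all six are zero. Let $\Pi_1$ be the uniform mixture of the laws $P_{jj}^n$. Let $\Pi_0$ be the uniform mixture of the laws $P_{j,j+1}^n$, with indices taken modulo $M$. We have
\[
\E_{P_\ast}(f_{jk}f_{j'k'})=1+\sigma^21\{j=j'\}+\sigma^21\{k=k'\}.
\]
Distinct components of either mixture differ in both indices. For $i=0,1$, it follows that
\[
\chi^2(\Pi_i,P_\ast^n)=\frac{(1+2\sigma^2)^n-1}{M}\leq\frac{M^{1/8}-1}{M}\leq\frac18 .
\]
Since $\operatorname{TV}\leq\frac12\sqrt{\chi^2}$, we obtain $\operatorname{TV}(\Pi_0,\Pi_1)\leq8^{-1/2}<1/2$. By \eqref{eq:two-point}, the minimax risk is at least $\sigma/4$.
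\end{proof}

\subsection{Proof of Theorem~\ref{thm:adaptation}}

\begin{proof}
Put $A_0:=A$ and $B_0:=m/A$, so that $B_0\leq B$ and $A_0B_0=m$. Set
\[
\lambda:=\frac{\kappa^2}{16C_0},\qquad c:=\lambda B_0,\qquad c':=\lambda A_0,\qquad\sigma:=\lambda m .
\]
Let $d=3$. The first design is
\[
K=\begin{pmatrix}\sigma&c&0\\ c'&0&0\\0&0&0\end{pmatrix},\qquad
\eta=\begin{pmatrix}0\\A_0\\0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}0\\B_0\\0\end{pmatrix},
\]
and the second is
\[
K=\begin{pmatrix}\sigma&c&0\\ c'&0&\kappa\xi\\0&\kappa\xi&0\end{pmatrix},\qquad
\eta=\begin{pmatrix}1\\0\\-\xi c'/\kappa\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1\\0\\-\xi c/\kappa\end{pmatrix}.
\]
The required bounds on the entries hold because $\lambda\leq\kappa$. Since $cA_0=c'B_0=\sigma$, both designs have
\[
K\eta=K^\top\gamma=(\sigma,0,0)^\top .
\]
They therefore match, and their values are $0$ and $\sigma$. Let $\Pi_0$ and $\Pi_1$ be the corresponding mixtures. Take
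\[
\cH=\{0,x_1\},\quad\cQ=\{0,z_1\},\quad\cW=\{0,\pm(\sigma z_1+c'z_2)\},\quad\cV=\{0,\pm(\sigma x_1+cx_2)\}.
\]
By \eqref{eq:operator}, $\delta=\delta^\star=0$ under both designs.

Under the first design, the pair $(0,0)$ has $a\leq A_0$, $b\leq B_0$, and $\bar a=\bar b=\sigma\leq m$. All of its laws therefore belong to $\mathcal P(\cL,\cE)$.

Under the second design, the pair $(x_1,z_1)$ has $a\leq c'/\kappa\leq1$ and $b\leq c/\kappa\leq1$. Suppose $m\geq256\kappa^{-2}C_0^2n^{-1/2}$. Then \eqref{eq:premise} gives
\[
\E_{\Pi_1}|\widetilde\theta-\sigma|\leq\frac{C_0\lambda^2m}{\kappa^2}+\frac{C_0}{\sqrt n}\leq\frac{\sigma}{16}+\frac{\sigma}{16}=\frac\sigma8 .
\]
By \eqref{eq:two-point} and Lemma~\ref{lem:designs},
\[
\E_{\Pi_0}|\widetilde\theta|\geq\frac{3\sigma}{4}-\frac\sigma8=\frac{5\kappa^2m}{128\,C_0}.
\]
Some law of the first design has risk at least this large, which proves the theorem.
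\end{proof}

\end{document}
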